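\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\rr}{\mathbb R}
\newcommand{\ev}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\err}{\mathcal E}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ep}{\hfill $\Box$}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{{\small\bf SHARP RATES FOR LARGE VOLATILITY-STABILIZED MARKETS}\footnote{{\it AMS subject classifications:} Primary 60J60; secondary 60K35, 60F17, 91G80.\newline
{\it Keywords and phrases:} volatility-stabilized models, rate of convergence, propagation of chaos, Wright-Fisher diffusion, empirical processes.}}
\author{Claude}
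\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the error in the hydrodynamic limit of volatility-stabilized market models. For $N$ firms, positive drift and a long horizon $T$, it is $\min(1,\sqrt{T/N})$ for the capitalizations and $\min(1,\sqrt{(\log T)/N})$ for the market weights. The upper and lower bounds hold for every initial configuration, with constants independent of it. We also prove propagation of chaos for the weights in total variation at the optimal rate, with an absolute constant and for all times. Finally, we give the necessary and sufficient condition on the initial values for the hydrodynamic limit to exist, and identify the Gaussian fluctuations around it.
\end{abstract}

\section{Introduction}

In the volatility-stabilized market models of Fernholz and Karatzas \cite{fk}, the capitalizations of $N\geq2$ firms are given by the non-negative weak solution of
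\begin{equation}\label{sde}
dX_i(t)=\frac{\eta}{2}S(t)\,dt+\sqrt{X_i(t)S(t)}\,dW_i(t),\quad 1\leq i\leq N,
\end{equation}
where $S=X_1+\dots+X_N$ and the $W_i$ are independent standard Brownian motions. We allow any $\eta\geq0$.

Shkolnikov \cite{sh} proved that, once time is slowed down by a factor of $N$, the empirical measure of \eqref{sde} converges on bounded time intervals to the solution of a degenerate parabolic equation. He assumed $\eta>1$ and the convergence of two moments of $S(0)/N$. Cuchiero and Huber \cite{ch} added a common noise and obtained convergence in the Wasserstein distance under moment conditions of any order greater than one. They also proved conditional propagation of chaos, and remarked that $\eta\geq0$ suffices. Both limit theorems are qualitative and concern a fixed horizon. Our aim is to find how accurate the approximation is, for how long it remains valid, and what it requires of the initial values.

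\medskip

For mean field diffusions with non-degenerate noise, the sharp order $k/N$ for the distance of $k$ particles from independence was found by Lacker \cite{la}. It was made uniform in time in \cite{ll} and extended to non-constant diffusion coefficients in \cite{gg}. These results do not cover \eqref{sde}, whose diffusion coefficients are degenerate, unbounded and not Lipschitz. We rely instead on two known features of the model. The capitalizations are independent squared Bessel processes run with a common random clock \cite{fk}. The market weights form a Wright-Fisher diffusion \cite{pa}, whose transition function is a mixture of Dirichlet laws \cite{eg}.

\medskip

To state the results, we set $Y_i(t)=X_i(t/N)$, $M=\frac1N\sum_iY_i$ and $U_i=Y_i/M$, so that $U_i/N$ is the market weight of firm $i$. Let
\[
\rho^N(t)=\frac1N\sum_{i=1}^N\delta_{Y_i(t)},\quad \mu^N(t)=\frac1N\sum_{i=1}^N\delta_{U_i(t)},\quad\lambda^N=\rho^N(0),\quad m_N=M(0).
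\]
(If $m_N=0$, then $Y_i\equiv0$ and we put $U_i\equiv1$.) Let $P_s$ be the transition kernel of the squared Bessel process
\begin{equation}\label{besq}
dZ(s)=\frac\eta2\,ds+\sqrt{Z(s)}\,d\beta(s).
\end{equation}
Put $J(t)=\int_0^te^{\eta v/2}dv$, and let $Q_t(x,\cdot)$ be the law of $e^{-\eta t/2}Z(J(t))$ given $Z(0)=x$. The hydrodynamic approximations issued from the actual initial configuration are
\[
\bar\rho^N(t)=\lambda^NP_{m_NJ(t)},\qquad\bar\mu^N(t)=\mu^N(0)Q_t .
\]
We write $d_{TV}$, $d_K$ and $d_L$ for the total variation, Kolmogorov and L\'evy distances, so that $d_L\leq d_K\leq d_{TV}\leq1$. For $0<\tau\leq T$ we consider the errors
\begin{gather*}
\err_L=\sup_{0\leq t\leq T}d_L(\rho^N(t),\bar\rho^N(t)),\qquad
\err_K=\sup_{\tau\leq t\leq T}d_K(\rho^N(t),\bar\rho^N(t)),\\
\err_W=\sup_{\tau\leq t\leq T}d_K(\mu^N(t),\bar\mu^N(t)).
\end{gather*}
Finally, $\|V\|=\inf\{b>0:\ev[\exp(V^2/b^2)]\leq2\}$ is the sub-Gaussian norm. It satisfies $\ev|V|\leq\|V\|$ and $\pp(|V|>r\|V\|)\leq2e^{-r^2}$.

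\begin{theorem}\label{main}
Let $\eta\geq0$ and $\tau>0$. There are constants $c,C>0$, depending only on $\eta$ and $\tau$, such that the following holds for all $N\geq2$, all $T\geq\tau$ and all deterministic $X(0)\in[0,\infty)^N\setminus\{0\}$.
\begin{enumerate}[(a)]
\item One has
\[
\|\err_K\|+\frac{\|\err_L\|}{1+m_N}\leq C\sqrt{\frac{1+\eta T}{N}},\qquad
\|\err_W\|\leq C\sqrt{\frac{\log(2+\eta T)}{N}}.
\]
\item If $\eta>0$, then
\[
\ev[\err_K]\geq c\min\Big(1,\sqrt{\frac{1+\eta T}{N}}\Big),\qquad
\ev[\err_W]\geq c\min\Big(1,\sqrt{\frac{\log(2+\eta T)}{N}}\Big).
\]
\item For all $t>0$ and every set $I$ of $k$ firms,
\[
d_{TV}\Big({\mathcal L}\big((U_i(t))_{i\in I}\big),\bigotimes_{i\in I}Q_t(U_i(0),\cdot)\Big)\leq8\max\Big(\frac kN,\sum_{i\in I}\frac{X_i(0)}{S(0)}\Big).
\]
If all $X_i(0)$ are equal, the supremum over $t$ of the left-hand side is at least $ck/N$.
\end{enumerate}
\end{theorem}

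The second theorem concerns random initial values. Here $M_1$ denotes the space of probability measures on $[0,\infty)$ with the weak topology.

\begin{theorem}\label{second}
Let $\eta\geq0$, $0<\tau\leq T$ and $\lambda\in M_1$.
\begin{enumerate}[(a)]
\item Suppose that $\lambda^N\to\lambda$ in probability and $(\eta,\lambda)\neq(0,\delta_0)$. Then $\rho^N$ converges in probability in $C([0,T],M_1)$ to a deterministic limit if and only if $m_N$ converges in probability to a finite constant $m$. The limit is $\rho(t)=\lambda P_{mJ(t)}$. It determines $m$, and it is the only solution in $C([0,T],M_1)$ of
\begin{equation}\label{pde}
\partial_t\rho=\frac m2e^{\eta t/2}\big(-\eta\,\partial_x\rho+\partial_x^2(x\rho)\big),\qquad\rho(0)=\lambda,
\end{equation}
the equation being tested against Schwartz functions on $\rr$.
\item Let the $X_i(0)$ be i.i.d.\ with a law $\lambda$ of mean $m=1$ and finite variance. Then, with $C=C(\eta,\tau,\lambda)$ and for all $k\leq N$,
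\begin{gather*}
\ev\Big[\sup_{0\leq t\leq T}d_L(\rho^N(t),\rho(t))\Big]\leq C\sqrt{\frac{1+\eta T}N},\\
\sup_{t\geq\tau}d_{TV}\big({\mathcal L}(U_1(t),\dots,U_k(t)),(\lambda Q_t)^{\otimes k}\big)\leq\frac{Ck}N.
\end{gather*}
\item In the setting of (b), let $Z(0)$ have law $\lambda$ and put $F(t,y)=\rho(t)([0,y])$. Then $\sqrt N(\rho^N(t)([0,y])-F(t,y))$ converges in law in $\ell^\infty([\tau,T]\times[0,\infty))$ to the centered Gaussian field with the same covariance as
\[
H(t,y)=\mathbf 1_{\{Z(J(t))\leq y\}}+\partial_tF(t,y)\int_0^te^{-\eta v/2}Z(J(v))\,dv .
\]
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}[(1)]
\item Let $\eta>0$ and $T=T_N$. By Theorem \ref{main}, $\err_K\to0$ in probability exactly when $T_N=o(N)$, and $\err_W\to0$ exactly when $\log T_N=o(N)$. For $\eta=0$ the upper bounds hold on an infinite horizon.
\item The assumption in \cite{sh} implies that $m_N$ converges in $L^2$ to the mean $m_\lambda$ of $\lambda$, so Theorem \ref{second} (a) contains the limit theorem proved there. Every $m>m_\lambda$ also occurs: add $N(m-m_\lambda)$ to the capitalization of one firm. For i.i.d.\ initial values, the limit exists if and only if $m_\lambda<\infty$.
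\item One cannot take $\tau=0$ in $\err_K$. If all $X_i(0)=1$, Blumenthal's zero-one law gives arbitrarily small times at which all $Y_i$ exceed $1$, whereas $\bar\rho^N(t)([0,1])\to1/2$ as $t\downarrow0$. The same obstruction for independent Brownian motions appears in \cite{kkz}.
\item For $y>0$ the variable $H(t,y)$ is either a non-trivial indicator or unbounded, so it has positive variance. Taking $\lambda=\delta_1$ shows that the order $N^{-1/2}$ of $\err_K$ and $\err_L$ is optimal for every $\eta\geq0$. Fluctuations in rank-based models were studied in \cite{ks}.
\item We do not determine the best absolute constant in Theorem \ref{main} (c). The proof shows that it lies between $1$ and $8$.
\item Up to a linear change of time, the model of \cite{ch} adds a term $\sigma Y_i\,dW_0$ to $dY_i$, with an independent Brownian motion $W_0$. By It\^o's formula, this multiplies all $Y_i(t)$ by $\exp(\sigma W_0(t)-\sigma^2t/2)$. If $\bar\rho^N(t)$ is dilated by the same factor, the bounds on $\err_K$ and $\err_W$ and Theorem \ref{main} (c) therefore hold for that model as well.
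\end{enumerate}

Section 2 proves part (a) of Theorem \ref{main}. We control independent squared Bessel processes by chaining, uniformly in time, and then insert the random clock. Section 3 proves parts (b) and (c) from the Dirichlet representation of the weights. Theorem \ref{second} is deduced in section 4. Throughout, $c,C$ may change from line to line, and in sections 2 and 3 they depend only on $\eta$ and $\tau$. Probability spaces are assumed complete.

\section{Law of large numbers}

Multiplying $X(0)$ by $b>0$ dilates $\rho^N$ and $\bar\rho^N$ by $b$. This leaves $\err_K$ and the weights unchanged, and multiplies $\err_L$ by at most $\max(1,b)$. In the proof of Theorem \ref{main} we may thus assume $m_N=1$.

\subsection{The clock and the squared Bessel kernel}

Summing \eqref{sde} shows that $M$ has drift $\eta M/2$ and $d\langle M\rangle=N^{-1}M^2dt$. Hence, for a standard Brownian motion $B$,
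\begin{equation}\label{gbm}
M(t)=m_Ne^{\eta t/2+\xi(t)},\qquad\xi(t)=\frac{B(t)}{\sqrt N}-\frac t{2N}.
\end{equation}
Let $\Lambda(t)=\int_0^tM(v)\,dv$. As in section 12 of \cite{fk},
\begin{equation}\label{clock}
Y_i(t)=Z_i(\Lambda(t)),\qquad M(t)=\bar Z(\Lambda(t)),\qquad\bar Z=\frac1N\sum_{i=1}^NZ_i,
\end{equation}
where the $Z_i$ are independent solutions of \eqref{besq} started from $X_i(0)$. This is valid for all $\eta\geq0$. Indeed, the martingales $\int_0^{t/N}\sqrt S\,dW_i$ are orthogonal with common bracket $\Lambda(t)$. By Knight's theorem they equal $\beta_i(\Lambda(t))$ for independent Brownian motions $\beta_i$ on an extended space, and pathwise uniqueness for \eqref{besq} gives \eqref{clock}.

Let $\gamma_\alpha$ denote a gamma variable with density $g_\alpha(z)=z^{\alpha-1}e^{-z}/\Gamma(\alpha)$, where $\gamma_0=0$ and $g_0=0$. For $\alpha\geq0$ and $z>0$,
\begin{equation}\label{gamma}
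\pp(\gamma_\alpha\leq z)-\pp(\gamma_{\alpha+1}\leq z)=g_{\alpha+1}(z)\leq\min(1,Cz^{-1/2}),\quad zg_\alpha(z)=\alpha g_{\alpha+1}(z),
\end{equation}
by integration by parts and Stirling's formula. By chapter XI of \cite{ry},
\begin{equation}\label{laplace}
\int e^{-py}P_s(x,dy)=(1+ps/2)^{-\eta}\exp\Big(-\frac{px}{1+ps/2}\Big),\quad p>0.
\end{equation}
Equivalently, with $a=2/s$,
\begin{equation}\label{mix}
Z(s)\overset{d}{=}\gamma_{\eta+K}/a,\quad\text{where, given $Z(0)$, $K$ is Poisson with mean $aZ(0)$.}
\end{equation}
We write $F_s$ for the distribution function of $Z(s)$ and $f_s$ for its density on $(0,\infty)$. We also put $\ell(s)=1+\eta s/2$, so that $\ell(J(t))=e^{\eta t/2}$.

\begin{lemma}\label{kernel}
Let $\ev[Z(0)]<\infty$, $s,s'>0$, $y\geq0$ and $u\in\rr$.
\begin{enumerate}[(i)]
\item $|F_{s'}(y)-F_s(y)|\leq(2+\eta)|\log(s'/s)|$. Moreover, $\partial_sF_s(y)$ is continuous in $s$, uniformly in $y$.
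\item If $\ev[Z(0)]=1$, then
$|F_{s'}(e^u\ell(s')y)-F_s(\ell(s)y)|\leq4|1/s'-1/s|+(\eta+2/s)|u|$.
\item If $Z(0)$ is deterministic and $y>0$, then $F_s(y)(1-F_s(y))\leq C(s+\sqrt{sy})f_s(y)$.
\end{enumerate}
\end{lemma}
{\it Proof.} We take $y>0$; the case $y=0$ follows by letting $y\downarrow0$. Put $\Phi(a,z)=\pp(\gamma_{\eta+K}\leq z)$, so that $F_s(y)=\Phi(a,ay)$. By \eqref{gamma},
\[
\partial_a\Phi=-\ev[Z(0)g_{\eta+K+1}(z)]=-a^{-1}\ev[Kg_{\eta+K}(z)],\qquad\partial_z\Phi=\ev[g_{\eta+K}(z)].
\]

\noindent 1) It follows that $s\,\partial_sF_s(y)=-\ev[h_K(ay)]$, where $h_k(z)=(z-k)g_{\eta+k}(z)$. A unimodal density $g$ with mode $z_0$ satisfies $|z-z_0|g(z)\leq1$. If $\eta+k\geq1$, the mode is $\eta+k-1$ and $g_{\eta+k}\leq1$. Otherwise $k=0$ and the mode is $0$. In both cases $|h_k|\leq2+\eta$. Moreover, each $h_k$ extends continuously to $[0,\infty]$, and the law of $K$ is continuous in $s$ in total variation. This proves (i).

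\medskip
\noindent 2) If $\ev[Z(0)]=1$, then $|\partial_a\Phi|\leq1$ and $0\leq z\,\partial_z\Phi\leq\ev[\eta+K]=\eta+a$ by \eqref{gamma}. Thus $F_s(e^u\ell(s)y)=\Phi(a,(\eta+a)e^uy)$ is $2$-Lipschitz in $a$ and $(\eta+a)$-Lipschitz in $u$. This proves (ii).

\medskip
\noindent 3) Let $z=ay$ and $G_k=\pp(\gamma_{\eta+k}\leq z)$. Then
\[
F_s(y)(1-F_s(y))=\ev[G_K(1-G_K)]+\var(G_K).
\]
For $\alpha>0$, let $q(r)=2rg_\alpha(r^2)$ be the density of $\sqrt{\gamma_\alpha}$. For each $r>0$, the inequality $q(r+v)\leq q(r)e^{-v^2}$ holds for all $v\geq0$ or for all $v\in(-r,0]$. For $\alpha\geq1/2$ this follows from $(\log q)''\leq-2$, and for $\alpha<1/2$ it is immediate with $v\geq0$. Integrating in $v$ gives $\min(G_k,1-G_k)\leq\sqrt{\pi z}\,g_{\eta+k}(z)$, which is also true if $\eta+k=0$.

The Poincar\'e inequality for the Poisson law gives
\[
\var(G_K)\leq\ev[K]\,\ev[(G_{K+1}-G_K)^2]=\ev[Kg_{\eta+K}(z)^2].
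\]
Here $kg_{\eta+k}(z)\leq1$ for $k\leq1$, and $kg_{\eta+k}(z)\leq2zg_{\eta+k-1}(z)\leq C\sqrt z$ for $k\geq2$. Both terms are therefore at most $C(1+\sqrt z)\ev[g_{\eta+K}(z)]=C(1+\sqrt{ay})f_s(y)/a$. \ep

\subsection{Independent particles}

Let $E_{s,y}$ be the set of paths $\omega\in C([0,\infty),[0,\infty))$ with $\omega(s)\leq y$. Let $\mathbf P$ be the law of $Z$ under an arbitrary initial distribution.

\begin{lemma}\label{brackets}
For all $s_0>0$ and $\epsilon\in(0,1]$ there are at most $(2/\epsilon)^C$ pairs of events $E^-\subset E^+$ with $\mathbf P(E^+\setminus E^-)\leq\epsilon$, such that every $E_{s,y}$ with $s\in[s_0,2s_0]$ and $y\geq0$ lies between the members of some pair. Moreover, $\mathbf P(E_{s,y}\triangle E_{s',y})\to0$ as $s-s'\to0$, uniformly in $s,s'\geq s_0$ and $y\geq0$.
\end{lemma}
{\it Proof.} 1) If $Z(0)=x$, Doob's inequality yields the first of the bounds
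\begin{equation}\label{osc}
\ev\Big[\sup_{s\leq h}|Z(s)-x|\Big]\leq C(h+\sqrt{xh}),\qquad\ev\Big[\sup_{s\leq h}|\sqrt{Z(s)}-\sqrt x|\Big]\leq C\sqrt h .
\end{equation}
The second follows on bounding $|\sqrt z-\sqrt x|$ by $|z-x|/\sqrt x$ if $x\geq h$, and by $\sqrt{|z-x|}$ otherwise.

\medskip
\noindent 2) Fix $u\geq s_0$ and $\delta\in(0,1]$, and put $h=\delta^4s_0$, $b=\delta\sqrt{s_0}$ and $R=\sqrt\omega$. By \eqref{osc} and the Markov property, the event $O=\{\sup_{[u,u+h]}|R-R(u)|>b\}$ has probability at most $C\delta$. The density of $\sqrt{\gamma_\alpha}$ is at most $C$ for $\alpha\geq1$, and at most $Cr^{2\eta-1}e^{-r^2}$ for $\alpha=\eta>0$. By \eqref{mix}, the law of $R(u)$ thus gives mass at most $C\delta^\kappa$ to any interval of length at most $b$ in $(0,\infty)$, for some $\kappa=\kappa(\eta)\in(0,1]$.

Choose $0=r_0<\dots<r_n=\infty$ with $n\leq2/\delta$ and $\mathbf P(r_j<R(u)\leq r_{j+1})\leq\delta$. For $s\in[u,u+h]$ and $\sqrt y\in[r_j,r_{j+1})$, the event $E_{s,y}$ lies between
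\[
E^-=\big(\{R(u)\leq r_j-b\}\setminus O\big)\cup\{R=0\text{ on }[u,u+h]\},\quad E^+=\{R(u)\leq r_{j+1}+b\}\cup O .
\]
If $\eta>0$, then $R(u)>0$ almost surely, and if $\eta=0$, then $0$ is absorbing. Up to a null set, therefore,
\[
E^+\setminus E^-\subset O\cup\{\max(0,r_j-b)<R(u)\leq r_{j+1}+b\},
\]
and this event has probability at most $C\delta^\kappa$. Covering $[s_0,2s_0]$ requires at most $C\delta^{-5}$ such pairs. Both assertions follow. \ep

\medskip

From now on $Z(0)$ has law $\lambda^N$, so that $\mathbf P$ is the average of the laws of the $Z_i$. Let $F^N_s$ be the empirical distribution function of $Z_1(s),\dots,Z_N(s)$, and put
\[
\Delta(s)=d_K(F_s^N,F_s),\qquad\GG=\sqrt N\Big(\frac1N\sum_{i=1}^N\delta_{Z_i}-\mathbf P\Big).
\]
The next lemma is a standard chaining argument with brackets (cf.\ \cite{os}, \cite{vw}). We include it because the $Z_i$ are not identically distributed.

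\begin{lemma}\label{chain}
Let $\mathcal A\subset[s_0,2s_0]\times[0,\infty)$ be a Borel set on which $\var\GG(E_{s,y})\leq v$. Then
$\ev[\sup_{\mathcal A}|\GG(E_{s,y})|]\leq C(v^{1/4}+N^{-1/4})$.
\end{lemma}
{\it Proof.} We may assume $1/N\leq v\leq1$. Let $l_0=\lceil\log_2(1/v)\rceil$ and $l_1=\lceil\log_2N\rceil$. For $E=E_{s,y}$ with $(s,y)\in\mathcal A$, choose pairs $E_l^-\subset E\subset E_l^+$ from Lemma \ref{brackets} with $\epsilon=2^{-l}$. Then
\[
\GG(E)\leq N^{-1/2}+\GG(E_{l_0}^+)+\sum_{l_0<l\leq l_1}\big(\GG(E_l^+)-\GG(E_{l-1}^+)\big).
\]
For $l_0\leq l\leq l_1$, the term of index $l$ ranges over at most $2^{C(l+1)}$ random variables. Each has variance at most $C2^{-l}$ and is a sum of independent centered variables bounded by $2/\sqrt N$. By Bernstein's inequality, their expected maximum modulus is at most $C(\sqrt{(l+1)2^{-l}}+(l+1)/\sqrt N)$. We sum over $l$, and treat $-\GG(E)$ in the same way using $E_l^-$. \ep

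\begin{prop}\label{indep}
For every $s_0>0$, each of the following random variables has sub-Gaussian norm at most $C/\sqrt N$:
\begin{enumerate}[(i)]
\item $\sup_{s_0\leq s\leq2s_0}\Delta(s)$;
\item $\sup_{0\leq s\leq eJ(\tau)}d_L(F^N_s,F_s)$;
\item $\sup_{s\geq\tau/e}\Delta(s)$, if $\eta=0$;
\item $\min\big(1,\sup_{s_0\leq s\leq2s_0}|\log(\bar Z(s)/\ell(s))|\big)$, if $\eta>0$.
\end{enumerate}
\end{prop}
{\it Proof.} 1) Replacing one path $Z_i$ changes the variables in (i)--(iii) by at most $1/N$. For such a variable $V$, McDiarmid's inequality \cite{mc} states that $\pp(V>\ev[V]+r)\leq e^{-2Nr^2}$. It thus suffices to bound their expectations. For (i), apply Lemma \ref{chain} with $v=1$.

\medskip
\noindent 2) Suppose $d_L(F_s^N,F_s)>\epsilon$. Then, for some $y\geq0$, either $F^N_s(y)>F_s(y+\epsilon)+\epsilon$ or $F_s(y)>F_s^N(y+\epsilon)+\epsilon$. In both cases $|F_s^N-F_s|>\epsilon$ on $[y,y+\epsilon]$, and $\Delta(s)\geq F_s(y+\epsilon)-F_s(y)$. Distinguishing whether or not $f_s>s^{-1/4}$ on all of $(y,y+\epsilon]$, we get
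\[
d_L(F^N_s,F_s)\leq s^{1/4}\Delta(s)+N^{-1/2}\sup\{|\GG(E_{s,y})|:\,y>0,\ f_s(y)\leq s^{-1/4}\}.
\]
Let $s\leq eJ(\tau)$ and $f_s(y)\leq s^{-1/4}$. Lemma \ref{kernel} (iii), applied to each $Z_i$, and Markov's inequality give
\[
\var\GG(E_{s,y})\leq C\min\big(s^{3/4}+s^{1/4}\sqrt y,\,1/y\big)\leq Cs^{1/6},
\]
where the last bound follows by comparing $y$ with $s^{-1/6}$. We apply Lemma \ref{chain} on the intervals $[s_j,2s_j]$, $s_j=2^{-j}eJ(\tau)$, $1\leq j\leq C\log N$. The times $s\geq N^{-2}$ then contribute at most
\[
CN^{-1/2}\sum_j\big(s_j^{1/4}+s_j^{1/24}+N^{-1/4}\big)\leq CN^{-1/2}
\]
to the expectation in (ii).

For $s\leq N^{-2}$ we use that $d_L^2$ is at most the Wasserstein-1 distance. With $V=\frac1N\sum_i\sup_{s\leq N^{-2}}|Z_i(s)-Z_i(0)|$, comparison with $F_0^N=F_0$ gives $d_L(F_s^N,F_s)\leq\sqrt V+\sqrt{\ev[V]}$. Since $\ev[V]\leq C/N$ by \eqref{osc}, (ii) follows.

\medskip
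\noindent 3) Let $\eta=0$. By \eqref{mix}, $\var\GG(E_{s,y})\leq1-F_s(0)\leq2/s$. Summing Lemma \ref{chain} over dyadic intervals, we see that the times $\tau/e\leq s\leq N$ contribute at most $C/\sqrt N$. For $s\geq N$, absorption at $0$ gives $\Delta(s)\leq(1-F^N_N(0))+(1-F_N(0))$. The right-hand side has expectation at most $4/N$, which proves (iii).

\medskip
\noindent 4) The martingale $\bar Z-\ell$ has bracket $N^{-1}\int\bar Z\,ds$. Stop it at time $2s_0$, or earlier if its modulus reaches $\ell(2s_0)$. The stopped bracket is at most $4s_0\ell(2s_0)/N$. With $V=\sup_{s\leq2s_0}|\bar Z(s)-\ell(s)|/\ell(2s_0)$, the exponential martingale inequality gives
\[
\pp(V\geq\epsilon)\leq2\exp\big(-N\epsilon^2\ell(2s_0)/(8s_0)\big)\leq2e^{-N\eta\epsilon^2/8},\quad0<\epsilon\leq1.
\]
As $\ell(2s_0)\leq2\ell(s_0)$, the variable in (iv) is at most $4\min(1,V)$. \ep

\subsection{Upper bounds}

{\it Proof of Theorem \ref{main} (a).} 1) We first control the clock. Let $\xi^*(t)=\sup_{v\leq t}|\xi(v)|$ and $\Theta=\sup_{t\geq\tau}\xi^*(t)/t$. We have $\|\sup_{v\leq t}|B(v)|\|\leq C\sqrt t$. Hence \eqref{gbm}, with a sum over $t=2^j\tau$ in the case of $\Theta$, yields
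\begin{equation}\label{theta}
\Big|\log\frac{\Lambda(t)}{J(t)}\Big|\leq\xi^*(t),\qquad\|\min(1,\xi^*(T))\|\leq C\sqrt{\frac TN},\qquad\|\Theta\|\leq\frac C{\sqrt N}.
\end{equation}
On $\{\Theta\geq1/\tau\}$ all three errors are at most $1\leq\tau\Theta$. We may therefore work on $\{\Theta<1/\tau\}$.

There, $\sigma=\inf\{t:\xi^*(t)=1\}$ exceeds $\tau$. For $\tau\leq t\leq\sigma$, \eqref{theta} and $J(t)\geq t$ give $|1/\Lambda(t)-1/J(t)|\leq2\xi^*(t)/t$. For $t>\sigma$, both $1/\Lambda(t)$ and $1/J(t)$ are at most $e/\sigma\leq e\Theta$ by monotonicity. Thus
\begin{equation}\label{inverse}
\sup_{t\geq\tau}|1/\Lambda(t)-1/J(t)|\leq3\Theta .
\end{equation}
Moreover, $\Lambda([\tau,T])\subset[\tau/e,e^{T/\tau}J(T)]$, and the latter set is covered by $C(1+T)$ deterministic intervals of the form $[s_0,2s_0]$.

\medskip
\noindent 2) Put $u(t)=\log(\bar Z(\Lambda(t))/\ell(\Lambda(t)))$. By \eqref{clock}, the distribution functions of $\rho^N(t)$ and $\bar\rho^N(t)$ are $F^N_{\Lambda(t)}$ and $F_{J(t)}$. Those of $\mu^N(t)$ and $\bar\mu^N(t)$ are $F^N_{\Lambda(t)}(e^{u(t)}\ell(\Lambda(t))\,\cdot)$ and $F_{J(t)}(\ell(J(t))\,\cdot)$. For $t\geq\tau$, Lemma \ref{kernel} (ii) and \eqref{inverse} give
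\begin{align}
d_K(\rho^N(t),\bar\rho^N(t))&\leq\Delta(\Lambda(t))+d_K(F_{\Lambda(t)},F_{J(t)}),\label{rhoerr}\\
d_K(\mu^N(t),\bar\mu^N(t))&\leq\Delta(\Lambda(t))+12\Theta+(\eta+2/t)|u(t)|.\label{muerr}
\end{align}

Let $\eta>0$. Since $d_K\leq1$, the last term of \eqref{muerr} may be replaced by $C\min(1,|u(t)|)$. By Lemma \ref{kernel} (i), that of \eqref{rhoerr} may be replaced by $C\min(1,\xi^*(T))$. The bounds on $\err_K$ and $\err_W$ now follow from \eqref{theta}, Proposition \ref{indep} (i), (iv) and the inequality $\|\max_{j\leq n}|V_j|\|\leq C\sqrt{\log(1+n)}\max_j\|V_j\|$ (Lemma 2.2.2 in \cite{vw}).

Let $\eta=0$. Then $\ell=1$ and $u=\xi$. The last term of \eqref{muerr} is at most $2\Theta$. That of \eqref{rhoerr} is at most $12\Theta$ by Lemma \ref{kernel} (ii) and \eqref{inverse}. We conclude by Proposition \ref{indep} (iii).

\medskip
\noindent 3) For $t\leq\tau$ we have $\Lambda(t)\leq eJ(\tau)$ and $\xi^*(t)\leq\tau\Theta$. By Lemma \ref{kernel} (i),
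\[
\err_L\leq\err_K+\sup_{s\leq eJ(\tau)}d_L(F_s^N,F_s)+(2+\eta)\tau\Theta,
\]
and Proposition \ref{indep} (ii) completes the proof. \ep

\section{Market weights}

\subsection{Stochastic representation}

Put $\theta=N\eta$. By It\^o's formula, the weights $\alpha_i=X_i/S$ solve the well-posed martingale problem for the Wright-Fisher generator
\[
\frac12\sum_{i,j}\alpha_i(\delta_{ij}-\alpha_j)\partial_{i}\partial_j+\frac12\sum_i(\eta-\theta\alpha_i)\partial_i ,
\]
and $\langle U_i,B\rangle=0$. In particular, $U$ is a Markov process. It is independent of $M$: a Girsanov transformation adding a bounded deterministic drift to $B$ preserves the martingale problem, and hence the law of $U$. These facts are due to Pal \cite{pa}.

Let $D(\cdot)$ be the pure death process started from infinity which jumps from $n$ to $n-1$ at rate $n(n+\theta-1)/2$. For a finite type space, Theorem 1.1 of Ethier and Griffiths \cite{eg}, which holds for all $\theta\geq0$, reads as follows. Given $D=D(t/N)$, let $(L_1,\dots,L_N)$ be multinomial with $D$ trials and probabilities $U_i(0)/N$. Given $L$, let $G_i$ be independent copies of $\gamma_{\eta+L_i}$. Then
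\begin{equation}\label{dirichlet}
(U_1(t),\dots,U_N(t))\overset d=\frac{N}{G_1+\dots+G_N}(G_1,\dots,G_N).
\end{equation}
By \eqref{mix}, on the other hand,
\begin{equation}\label{cir}
Q_t(x,\cdot)={\mathcal L}\big(\gamma_{\eta+K}/(\eta+a)\big),\quad K\text{ Poisson with mean }ax,\quad a=2/J(t).
\end{equation}
The two formulas are linked by the following non-asymptotic estimate.

\begin{lemma}\label{death}
For $t>0$, $D=D(t/N)$ and $a=2/J(t)$, one has $Na\leq\ev[D]\leq Na+1$ and $\var(D)\leq\ev[D]$.
\end{lemma}
{\it Proof.} Start the death process from a finite $n\geq1$. As functions of its own time $v$, let $e_1=\ev[D]$ and $e_2=\ev[D(D-1)]$. By the forward equation and the Cauchy-Schwarz inequality,
\[
e_1'=-\tfrac12(e_2+\theta e_1),\qquad e_2'=-\ev[D(D-1)^2]-\theta e_2\leq-e_2^2/e_1-\theta e_2 .
\]
Hence $(e_2-e_1^2)'\leq-(e_2/e_1+\theta)(e_2-e_1^2)$. Since $e_2-e_1^2=-n$ initially, $e_2\leq e_1^2$ at all times. This is the variance bound.

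Together with $e_2\geq e_1^2-e_1$, it gives
\[
-\tfrac12e_1(e_1+\theta)\leq e_1'\leq-\tfrac12e_1(e_1-1+\theta).
\]
Let $g'=-\frac12g(g+\theta)$ and $g(0)=n$. Since $(g+1)'\geq-\frac12(g+1)(g+\theta)$, comparison yields $g\leq e_1\leq g+1$. As $n\to\infty$, the death processes increase stochastically to the one started from infinity. Moreover, $g(v)$ increases to $\theta/(e^{\theta v/2}-1)$, or to $2/v$ if $\theta=0$. At $v=t/N$ this equals $Na$, and monotone convergence finishes the proof. \ep

\subsection{Lower bounds}

\begin{lemma}\label{anti}
Let $\eta>0$. For every initial configuration, every $\nu\in M_1$ and $1\leq r\leq\sqrt N$,
\[
\pp\big(d_K(\mu^N(\tau),\nu)\geq cr/\sqrt N\big)\geq ce^{-r^2}.
\]
\end{lemma}
{\it Proof.} We use \eqref{dirichlet} with $t=\tau$. By Lemma \ref{death}, $\ev[D]\leq C_1N$ with $C_1=1+2/\tau$. So $D\leq2C_1N$ with probability at least $1/2$. On this event, at least $N/6$ of the $\lfloor N/2\rfloor$ pairs $(2j-1,2j)$ satisfy $L_{2j-1}+L_{2j}\leq12C_1$.

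For such a pair, the conditional density of $(G_{2j-1},G_{2j})$ is at least $p=p(\eta,\tau)>0$ on $[1/2,3]^2$. We may thus generate these pairs independently in such a way that, with probability $p$, a pair is {\it active} and equals
\[
(\zeta_j+\epsilon_j/2,\ \zeta_j'-\epsilon_j/2).
\]
Here $(\zeta_j,\zeta'_j)$ is uniform on $(1/2,1)\times(2,3)$, and $\epsilon_j\in\{0,1\}$ is an independent fair coin. The number $n\leq N$ of active pairs has mean at least $pN/12$, so $\pp(n\geq cN)\geq c$.

Condition on everything except the coins. The coins do not affect $y=N/\sum_iG_i$, and
\[
N\mu^N(\tau)([0,y])=\#\{i:G_i\leq1\}
\]
is a constant plus a binomial variable $V$ with parameters $n$ and $1/2$. By symmetry and the usual lower bound on binomial tails from Stirling's formula,
\[
\pp(|V-b|\geq cu\sqrt n)\geq\pp(V\geq n/2+cu\sqrt n)\geq ce^{-u^2},\quad b\in\rr,\ 0\leq u\leq\sqrt n .
\]
On $\{n\geq cN\}$ we take $u=\min(r,\sqrt n)\geq cr$, and the lemma follows. \ep

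\medskip
\noindent{\it Proof of Theorem \ref{main} (b).} 1) Let $n=\lfloor T/\tau\rfloor$ and $r^2=\min(N,1+\log n)$. We apply Lemma \ref{anti} and the Markov property successively to the times $\tau,2\tau,\dots,n\tau$. This gives
\[
\pp(\err_W<cr/\sqrt N)\leq(1-ce^{-r^2})^n\leq e^{-c/e},
\]
which proves the bound on $\ev[\err_W]$.

\medskip
\noindent 2) Since $U$ and $M$ are independent, conditioning on $M$ and using Lemma \ref{anti} with $r=1$ gives $\ev[\err_K]\geq c/\sqrt N$. As $\err_K$ is non-decreasing in $T$, it remains to treat $T_0\leq T\leq N$ for a large $T_0=T_0(\eta,\tau)$.

The measure $\nu=\bar\mu^N(T)$ has mean $1$. By \eqref{cir} it dominates the law of $\gamma_\eta/(\eta+2/\tau)$, so $\nu((c,4])\geq1/2$. For $u\neq0$, the interval $(c,4]$ is covered by $1+C/|u|$ intervals of the form $(y,e^{|u|}y]$. Hence $\nu$ and its dilation by $e^u$ are at Kolmogorov distance at least $c\min(1,|u|)$. By \eqref{gbm} and the invariance of $d_K$ under dilations,
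\[
\err_K\geq c\min(1,|\xi(T)|)-\err_W .
\]
The variable $\xi(T)$ is Gaussian with variance $T/N\leq1$. By part (a),
\[
\ev[\err_K]\geq c\sqrt{T/N}-C\sqrt{\log(2+T)/N},
\]
and the second term is at most half of the first once $T_0$ is large. \ep

\subsection{Propagation of chaos}

At stationarity and for $\eta\in\{1/2,1\}$, Theorem \ref{main} (c) corresponds to the theorems of Diaconis and Freedman \cite{df} on the sphere and the simplex. We need a version of their estimate which remains valid for arbitrarily small shape parameters. Step 1 below is their density ratio argument.

\begin{lemma}\label{beta}
Let $R>0$ and $0\leq A\leq R$, and let $V$ have the beta law with parameters $A$ and $R-A$. Then $d_{TV}({\mathcal L}(RV),{\mathcal L}(\gamma_A))\leq3A/R$.
\end{lemma}
{\it Proof.} We may assume $0<A<R/3$. With $A'=R-A$, the density of $RV$ relative to the law of $\gamma_A$ is
\[
r(y)=\frac{\Gamma(R)}{\Gamma(A')R^A}\,r_0(y),\qquad r_0(y)=(1-y/R)^{A'-1}e^y\,\mathbf 1_{\{y<R\}}.
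\]

\noindent 1) Let $A>1$, so that $A'>2$. The function $\psi(u)=\Gamma(u)u^{-u}e^u=\int_0^\infty(ve^{1-v})^udv$ is decreasing. Therefore
\[
\sup r=r(A+1)=\frac{R\,\psi(R)}{(A'-1)\psi(A'-1)}\leq\frac R{A'-1}.
\]
The distance is at most $1-1/\sup r\leq(A+1)/R\leq2A/R$.

\medskip
\noindent 2) Let $A\leq1$. By log-convexity, $\Gamma(A'+1)\leq\Gamma(R)^A\Gamma(R+1)^{1-A}$, which gives $r\geq(1-A/R)r_0$. If $R<1$, then $r_0(y)\geq\mathbf 1_{\{y<R\}}\geq1-y/R$. If $R\geq1$, then $r_0(y)\geq(1-y^2/R^2)^R$ for $y<R$, so $r_0(y)\geq1-y^2/R$ for all $y\geq0$. Since $\ev[\gamma_A]=A$ and $\ev[\gamma_A^2]\leq2A$, the distance $\ev[(1-r(\gamma_A))_+]$ is at most $3A/R$. \ep

\medskip
\noindent{\it Proof of Theorem \ref{main} (c).} Put $w=\sum_{i\in I}U_i(0)/N$ and $\epsilon=\max(k/N,w)$. For $b\geq0$ with $\eta+b>0$, let $K_i$, $i\in I$, be independent Poisson variables with means $bU_i(0)$. Given these, let $V_i$ be independent copies of $\gamma_{\eta+K_i}/(\eta+b)$, and let $\Pi(b)$ be the law of $(V_i)_{i\in I}$. By \eqref{cir}, the product measure in the theorem is $\Pi(a)$, where $a=2/J(t)$.

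\medskip
\noindent 1) In \eqref{dirichlet}, condition on $D$ and $L$, and set $R=\theta+D>0$ and $A=k\eta+\sum_{i\in I}L_i$. Each of the vectors $(RU_i(t)/N)_{i\in I}$ and $(G_i)_{i\in I}$ is the product of its sum and an independent Dirichlet vector with parameters $(\eta+L_i)_{i\in I}$; both vanish if $A=0$. The two sums have the laws compared in Lemma \ref{beta}. Since $\ev[A\,|\,D]=k\eta+Dw\leq\epsilon R$, replacing $U_i(t)$ by $G_i/(\eta+D/N)$, $i\in I$, costs at most $3\epsilon$ in total variation.

Given $D$, the vectors $(L_i)_{i\in I}$ and $(K_i)_{i\in I}$, with $b=D/N$, have the same conditional law given their sums. These sums are binomial with parameters $D,w$ and Poisson with mean $Dw$. The distance between these two laws is at most $w$ (see \cite{bh}). Thus
\begin{equation}\label{mixture}
d_{TV}\big({\mathcal L}((U_i(t))_{i\in I}),\ev[\Pi(D/N)]\big)\leq4\epsilon .
\end{equation}

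\noindent 2) We remove the randomness of $D$ by a second order expansion. For $b>0$, the joint laws of $(K_i,V_i)_{i\in I}$ form an exponential family. Write $|K|=\sum_IK_i$, $|V|=\sum_IV_i$ and now $A=k\eta+|K|$. Relative to a measure independent of $b$, the densities $p_b$ satisfy
\[
\log p_b=|K|\log b-Nwb+A\log(\eta+b)-(\eta+b)|V| .
\]
Under $p_b$ we have $\ev|K|=Nwb$ and $\ev|V|=\ev[A]/(\eta+b)\leq N\epsilon$. With primes denoting derivatives in $b$, it follows that
\begin{align*}
\|p_b'\|_{L^1}&=\ev\Big|\frac{|K|}b-Nw+\frac A{\eta+b}-|V|\Big|\leq4N\epsilon,\\
\|p_b''\|_{L^1}&\leq\ev[((\log p_b)')^2]+\ev[-(\log p_b)'']=2\,\ev\Big[\frac{|K|}{b^2}+\frac A{(\eta+b)^2}\Big]\leq\frac{4N\epsilon}b .
\end{align*}
In the second line we used $(\log p_b)''\leq0$ and the fact that both expectations equal the Fisher information.

Let $\bar b=\ev[D]/N$. By Taylor's formula,
\[
\|p_b-p_{\bar b}-(b-\bar b)p'_{\bar b}\|_{L^1}\leq4N\epsilon\int_{\bar b}^b\frac{b-u}u\,du\leq4N\epsilon\frac{(b-\bar b)^2}{\bar b}.
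\]
If $\eta>0$, this extends to $b=0$ by continuity; if $\eta=0$, then $D\geq1$. We set $b=D/N$ and average, so that the linear term vanishes. Lemma \ref{death} then gives
\[
d_{TV}(\ev[\Pi(D/N)],\Pi(\bar b))\leq2\epsilon\frac{\var(D)}{\ev[D]}\leq2\epsilon,\qquad d_{TV}(\Pi(\bar b),\Pi(a))\leq2N\epsilon|\bar b-a|\leq2\epsilon .
\]
Together with \eqref{mixture}, this proves the bound $8\epsilon$.

\medskip
\noindent 3) Let all $X_i(0)$ be equal. If $\eta=0$, then $\pp(\sum_IU_i(t)>0)\geq\ev[\sum_IU_i(t)]/N=k/N$. Under $\Pi(a)$ the corresponding probability is $1-e^{-ak}$, which tends to $0$ as $t\to\infty$. This gives the lower bound with $c=1$.

If $\eta>0$, put $A=k\eta$ and $R=N\eta$. As $t\to\infty$, we have $D\to0$ and $a\to0$. Under the two laws in question, $\eta$ times the sum of the coordinates thus converges in law to $RV$ and to $\gamma_A$, respectively, in the notation of Lemma \ref{beta}. Let $\sigma^2=A+1$, $\chi(u)=u(1-u^2)_+^2$ and
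\[
\phi(y)=\sigma^{-1}\chi((y-\sigma^2)/\sigma),\qquad h(y)=y(1-y/R)\phi'(y)+(A-y)\phi(y).
\]
The function $h$ is continuous. On the support of $\phi$ we have $y\leq2\sigma^2$, $|A-y|\leq2\sigma$ and $y/R\leq2+2/\eta$, so $|h|\leq C$. Integration by parts gives $\ev[h(RV)]=0$ and
\[
\ev[h(\gamma_A)]=-\frac1R\ev[\gamma_A^2\phi'(\gamma_A)]=-\frac AR\,\ev[\zeta\chi(\zeta)],\qquad\zeta=\frac{\gamma_{A+1}-\sigma^2}\sigma .
\]
The last expectation is positive and continuous in $A\geq0$. By the central limit theorem it has a positive limit as $A\to\infty$. Hence $|\ev[h(\gamma_A)]|\geq ck/N$, which proves the lower bound. \ep

\section{Random initial values}

Theorem \ref{main} applies conditionally on $X(0)$ when $m_N>0$. When $m_N=0$, we have $\rho^N=\bar\rho^N=\delta_0$.

\subsection{Identification of the limit}

{\it Proof of Theorem \ref{second} (a).} 1) By \eqref{laplace}, the map $(\nu,s)\mapsto\nu P_s$ is continuous on $M_1\times[0,\infty)$. If $m_N\to m<\infty$ in probability, it follows that $\bar\rho^N(t)\to\lambda P_{mJ(t)}$ uniformly on $[0,T]$ in probability. The bound on $\err_L$ gives the same for $\rho^N$.

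\medskip
\noindent 2) If $\nu_n\to\lambda$ and $s_n\to\infty$, then by \eqref{laplace} the Laplace transform of $\nu_nP_{s_n}$ tends to $0$ when $\eta>0$, and to $1$ when $\eta=0$. This shows that $s\mapsto\lambda P_s$ is injective. Indeed, $\lambda P_s=\lambda P_{s+h}$ with $h>0$ implies $\lambda P_s=\lambda P_{s+nh}$ for all $n$, which forces $\eta=0$ and $\lambda=\delta_0$.

Now suppose that $\rho^N$ converges in probability to a deterministic $\rho\in C([0,T],M_1)$. The bound on $\err_K$ does not involve $m_N$, so $\lambda^NP_{m_NJ(t)}\to\rho(t)$ in probability for each $t\in(0,T]$. Any subsequence has a further one along which, almost surely, $\lambda^N\to\lambda$ and the latter convergence holds for all rational $t$. Fix such an outcome, and a limit point $m\in[0,\infty]$ of $m_N$.

If $m=\infty$, then $\eta=0$ and $\rho(t)=\delta_0$ for rational $t>0$. By continuity $\lambda=\rho(0)=\delta_0$, which was excluded. So $m<\infty$ and $\rho(t)=\lambda P_{mJ(t)}$. By injectivity, $m$ is determined by $\rho$. Hence $m_N\to m$ in probability.

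\medskip
\noindent 3) It\^o's formula shows that $\lambda P_{mJ(t)}$ solves \eqref{pde}. Conversely, let $\rho$ be any solution. For $p>0$, the function $e^{-px}$ agrees on $[0,\infty)$ with a Schwartz function. Hence $\phi(t,p)=\int e^{-px}\rho(t)(dx)$ is continuously differentiable and
\[
\partial_t\phi=-\tfrac m2e^{\eta t/2}(\eta p\,\phi+p^2\partial_p\phi).
\]
The characteristics $p'=\frac m2e^{\eta t/2}p^2$, followed backwards to time $0$, stay in $(0,\infty)$. Thus $\phi$ is determined by $\lambda$. \ep

\subsection{Rates and fluctuations}

In this subsection the constants may also depend on $\lambda$.

\medskip
\noindent{\it Proof of Theorem \ref{second} (b).} 1) By \eqref{mix}, $x\mapsto P_s(x,[0,y])$ is non-increasing with values in $[0,1]$. So $P_s$ does not increase $d_K$. By Lemma \ref{kernel} (i) and $\min(1,|\log v|)\leq2|v-1|$,
\[
d_K(\bar\rho^N(t),\rho(t))\leq d_K(\lambda^N,\lambda)+C|m_N-1|,\quad t\geq0 .
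\]
By the Dvoretzky-Kiefer-Wolfowitz inequality and the finiteness of the variance, the right-hand side has expectation at most $C/\sqrt N$. The first bound now follows from Theorem \ref{main} (a).

\medskip
\noindent 2) Let $t\geq\tau$, so that $a=2/J(t)\leq2/\tau$. We use Theorem \ref{main} (c), exchangeability and $\pp(m_N=0)\leq C/N$. Up to an error $Ck/N$, they allow us to replace $(U_i(t))_{i\leq k}$ by $(\gamma_{\eta+K_i}/(\eta+a))_{i\leq k}$, where the $K_i$ are conditionally independent Poisson variables with means $aX_i(0)/m_N$. The law $(\lambda Q_t)^{\otimes k}$ corresponds to the means $aX_i(0)$.

Condition on $X_1(0),\dots,X_k(0)$ and let $\Sigma$ be their sum. It suffices to compare the two laws of $\sum_iK_i$, since the conditional laws given this sum agree. Let $q(v)$ be the Poisson law with mean $a\Sigma/v$, and let $q(0)=\delta_0$. The first two derivatives of the Poisson law in its mean $h$ have $\ell^1$-norms at most $h^{-1/2}$ and $2/h$. Hence $\|q'(1)\|_{\ell^1}\leq C\sqrt\Sigma$ and
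\[
\|q(v)-q(1)-(v-1)q'(1)\|_{\ell^1}\leq C(1+\Sigma)(v-1)^2,\quad v\geq0 .
\]
The latter follows from Taylor's formula if $|v-1|\leq1/2$, and from the triangle inequality otherwise.

Conditionally, $m_N-1$ has mean $(\Sigma-k)/N$ and variance at most $C/N$. On $\{\Sigma\leq N\}$, the conditional distance is thus at most
\[
\frac CN\big(\sqrt\Sigma\,|\Sigma-k|+(\Sigma-k)^2+1+\Sigma\big).
\]
This has expectation at most $Ck/N$, and $\pp(\Sigma>N)\leq k/N$. \ep

\medskip
\noindent{\it Proof of Theorem \ref{second} (c).} 1) The $Z_i$ in \eqref{clock} are now i.i.d. We take their common law as $\mathbf P$ in the definition of $\GG$, and let $F_s$ be the distribution function of $\lambda P_s$. Consider the class formed by the indicators of $E_{s,y}$, for $J(\tau)/2\leq s\leq2J(T)$ and $y\geq0$, and the evaluations $\pi_s(\omega)=\omega(s)$, for $0\leq s\leq2J(T)$.

Its bracketing numbers in $L^2(\mathbf P)$ grow polynomially. For the indicators this is Lemma \ref{brackets}. For the evaluations it holds because the oscillation of $Z$ on a subinterval of length $h$ has $L^2$-norm $O(\sqrt h)$, by Doob's inequality. By Ossiander's theorem (\cite{os}; see also section 2.5 of \cite{vw}), such a class is Donsker. That is, $\GG$ converges in law to a Gaussian field in the supremum norm over the class, and is asymptotically equicontinuous for the $L^2(\mathbf P)$-distance.

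\medskip
\noindent 2) By \eqref{clock}, $\Lambda'=\ell(\Lambda)+N^{-1/2}\GG(\pi_\Lambda)$, whereas $J'=\ell(J)$. Therefore
\begin{align*}
\sqrt N(\Lambda(t)-J(t))&=\int_0^te^{\eta(t-v)/2}\GG(\pi_{\Lambda(v)})\,dv,\\
\sqrt N\big(\rho^N(t)([0,y])-F(t,y)\big)&=\GG(E_{\Lambda(t),y})+\sqrt N\big(F_{\Lambda(t)}(y)-F_{J(t)}(y)\big).
\end{align*}
By \eqref{gbm}, $\Lambda\to J$ uniformly on $[0,T]$ in probability. By equicontinuity and the last assertion of Lemma \ref{brackets}, we may replace $\Lambda$ by $J$ in the arguments of $\GG$. By Lemma \ref{kernel} (i), we may replace the last term by $\partial_sF_{J(t)}(y)\sqrt N(\Lambda(t)-J(t))$. The resulting errors tend to $0$ in probability, uniformly on $[\tau,T]\times[0,\infty)$.

Since $\partial_tF(t,y)=e^{\eta t/2}\partial_sF_{J(t)}(y)$, what remains is
\[
\GG(E_{J(t),y})+\partial_tF(t,y)\int_0^te^{-\eta v/2}\GG(\pi_{J(v)})\,dv .
\]
This is the image of $\GG$ under a bounded linear map, and it has the covariance of $H$. The continuous mapping theorem completes the proof. \ep

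\end{document}
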